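\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CL}{\mathcal{L}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gof}{\mathfrak{f}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}

\title{\Large\bf The Non-Relativistic Geometric Trinity of Gravity\\ from an Action Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Newton--Cartan theory, its teleparallel equivalent and its symmetric teleparallel equivalent form a non-relativistic geometric trinity. Their equivalence is known only at the level of field equations, and it has been thought that actions for them would require passing to `Type II' geometry. In this article, we construct generally covariant actions for the three original theories. The actions contain one auxiliary symmetric tensor and differ by total divergences. We show that (a) their Euler--Lagrange equations imply the complete field equations of the trinity, including the conservation law; (b) every solution of the trinity arises in this way locally, and globally when space is $\RR^3$; and (c) they are the finite $c\to\infty$ limit of a difference of two relativistic actions. We also prove that any local action with minimally coupled matter that has property (b) needs at least five auxiliary components.
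\end{abstract}

\tableofcontents

\section{Introduction}

General relativity (GR) can be formulated in terms of curvature, of torsion (TEGR), or of non-metricity (STEGR). The three formulations make up the `geometric trinity' of gravity \cite{trinity}. They are equivalent in a strong sense, since their Lagrangians differ by total divergences.

The trinity has a Newtonian counterpart. Its curvature node is Newton--Cartan theory (NC). The torsion node (TENC) was constructed by Read and Teh \cite{ReadTeh} and Schwartz \cite{Schwartz23}, and the non-metricity node (STENC) by Wolf, Read and Vigneron \cite{WRV}. General connections on Galilean spacetimes have since been classified \cite{Schwartz25,VBR}, and Carrollian trinities have been built \cite{VBR,AJP}.

The Newtonian trinity has nevertheless remained a statement about field equations. Wolf \emph{et al.}\ observe that no Lagrangian is known for its nodes. Drawing on \cite{HHO20}, they conclude that these `Type I' theories, which have absolute time and Bargmann gauge symmetry, have no actions, so that a trinity of actions would have to use the `Type II' geometry of \cite{HHO19}. The difficulty also appears in recent work on limits of relativistic actions, where the Poisson equation is the one equation that the limiting action fails to produce \cite{BGR}.

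We therefore ask: \emph{can NC, TENC and STENC themselves be derived from actions which differ only by total divergences?} We show that they can, provided that one admits an auxiliary symmetric tensor $\Psi^{\mu\nu}$. The Lagrangian of the curvature node is
\begin{equation}\label{LR}
\CL_R=\frac{e}{8\pi G}\left(2\,\Psi^{\mu\nu}\hat R_{\mu\nu}+h^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi\right),
\qquad \psi:=\Psi^{\mu\nu}\tau_\mu\tau_\nu ,
\end{equation}
where $\tau_\mu$ and $h^{\mu\nu}$ are the temporal and spatial metrics, $e$ is their volume density and $\hat R_{\mu\nu}$ is the Ricci tensor. Matter couples minimally and does not couple to $\Psi^{\mu\nu}$.

An additional field brings additional equations, which might exclude solutions of the original theory. We prove that this does not happen locally, nor globally when space is $\RR^3$. On closed spatial slices a Gauss law forces one to pass to the universal cover. We also prove that auxiliary fields are necessary, which identifies the sense in which the earlier negative verdict is correct.

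In Sec.~\ref{sec:background}, we recall the two trinities and earlier variational principles for Newtonian gravity. In Sec.~\ref{sec:actions}, we construct the three actions and derive their properties, which are collected in the theorem of Sec.~\ref{sec:theorem}. In Sec.~\ref{sec:discussion}, we discuss the two obstructions just mentioned, gravitational stress, and two conjectures made in \cite{WRV}. We conclude in Sec.~\ref{sec:conclusion}.

\section{Background: The Geometric Trinity}\label{sec:background}

\subsection{Notation}

Spacetime is four-dimensional, all fields are smooth, and $\lambda:=1/c^2$. As in \cite{WRV}, $\hn$ is the torsion-free Galilean connection and $\tn$ is the non-relativistic reference connection. The first lower index of a connection is the derivative index, so that
\[
\tilde T^\alpha{}_{\mu\nu}=2\tilde\Gamma^\alpha{}_{[\mu\nu]},\qquad
\tilde R^\alpha{}_{\beta\mu\nu}=2\partial_{[\mu}\tilde\Gamma^\alpha{}_{\nu]\beta}+2\tilde\Gamma^\alpha{}_{[\mu|\sigma|}\tilde\Gamma^\sigma{}_{\nu]\beta}.
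\]
We write $\hn^\mu:=h^{\mu\nu}\hn_\nu$, $\Delta:=\hn^\mu\hn_\mu$ and $|\hn\psi|^2:=h^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi$. A contravariant tensor is \emph{spatial} if all its contractions with $\tau$ vanish. The symbol $\simeq$ denotes equality up to a total divergence. Variations have compact support.

\subsection{Relativistic gravity}

Let $\nabla$ be a torsion-free connection with symmetric Ricci tensor $R_{\mu\nu}$, and let $\Gamma'=\Gamma+D$ be any other connection. The definition of curvature gives
\begin{equation}\label{twoconn}
R'^{\alpha}{}_{\nu\alpha\mu}=R_{\mu\nu}+\nabla_\alpha D^\alpha{}_{\mu\nu}-\nabla_\mu D^\alpha{}_{\alpha\nu}
+D^\alpha{}_{\alpha\beta}D^\beta{}_{\mu\nu}-D^\alpha{}_{\mu\beta}D^\beta{}_{\alpha\nu}.
\end{equation}
If $\nabla$ is a Levi-Civita connection and $\Gamma'$ is flat, the trace of \eqref{twoconn} turns the Einstein--Hilbert Lagrangian into an expression quadratic in $D$ plus a divergence. That expression is the TEGR Lagrangian when $\Gamma'$ is metric, and the STEGR Lagrangian when $\Gamma'$ is torsion-free.

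We will need one version of this identity. For a Lorentzian metric $f$, put $\gof^{\mu\nu}:=\lambda^{1/2}\sqrt{-f}\,f^{\mu\nu}$, with matrix inverse $\gof_{\mu\nu}$. Then, for any torsion-free $\nabla$,
\begin{align}
\gof^{\mu\nu}R_{\mu\nu}(f)&\simeq\gof^{\mu\nu}R_{\mu\nu}(\nabla)+\mathcal Q,\label{gold1}\\
\mathcal Q&:=-\tfrac14\gof^{\rho\sigma}\left(\gof_{\mu\alpha}\gof_{\nu\beta}-\tfrac12\gof_{\mu\nu}\gof_{\alpha\beta}\right)\nabla_\rho\gof^{\mu\nu}\nabla_\sigma\gof^{\alpha\beta}
+\tfrac12\gof_{\mu\nu}\nabla_\rho\gof^{\mu\sigma}\nabla_\sigma\gof^{\nu\rho}.\label{gold2}
\end{align}
Here $\mathcal Q$ is the non-metricity Lagrangian of STEGR, written in Goldberg's variables \cite{Goldberg}.

\subsection{Non-relativistic gravity}\label{sec:nonrel}

The fields used in \cite{WRV} are an exact, nowhere vanishing clock form $\tau=dt$, a spatial metric $h^{\mu\nu}$ with $h^{\mu\nu}\tau_\nu=0$, a vector $B^\mu$ with $B^\mu\tau_\mu=1$, and a scalar $\phi$. Define $b_{\mu\nu}$ by $b_{\mu\nu}B^\nu=0$ and $h^{\mu\sigma}b_{\sigma\nu}=\delta^\mu_\nu-B^\mu\tau_\nu$, and set
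\begin{equation}
\gamma_{\mu\nu}:=b_{\mu\nu}-2\phi\,\tau_\mu\tau_\nu,\qquad e:=\sqrt{\det(\tau_\mu\tau_\nu+b_{\mu\nu})}.
\end{equation}
Every symmetric tensor $\gamma$ which is positive definite on $\ker\tau$ arises in this way exactly once: $h$ is the inverse of $\gamma$ on $\ker\tau$, the vector $B$ is $\gamma$-orthogonal to $\ker\tau$, and $\phi=-\frac12\gamma(B,B)$. We therefore take $(t,\gamma)$ as unconstrained variables.

The Lorentzian metric $g_{\mu\nu}:=-\lambda^{-1}\tau_\mu\tau_\nu+\gamma_{\mu\nu}$ satisfies
\begin{equation}\label{ginv}
g^{\mu\nu}=h^{\mu\nu}-\frac{\lambda B^\mu B^\nu}{1+2\lambda\phi},\qquad
\lambda^{1/2}\sqrt{-g}=e\sqrt{1+2\lambda\phi}.
\end{equation}
Since $d\tau=0$, its Levi-Civita connection extends smoothly to $\lambda=0$ \cite{Kunzle}, where it equals
\begin{equation}\label{Gammahat}
\hat\Gamma^\rho{}_{\mu\nu}=B^\rho\partial_{(\mu}\tau_{\nu)}+h^{\rho\sigma}\left(\partial_{(\mu}\gamma_{\nu)\sigma}-\tfrac12\partial_\sigma\gamma_{\mu\nu}\right).
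\end{equation}
This is the Galilean connection of \cite{WRV}. It preserves $\tau$, $h$ and $e$. These three fields and $\hat\Gamma$ are all invariant under the mass gauge transformations of the Bargmann algebra,
\begin{equation}\label{U1}
\gamma_{\mu\nu}\mapsto\gamma_{\mu\nu}+2\tau_{(\mu}\partial_{\nu)}\chi .
\end{equation}

Given a symmetric mass--momentum tensor $T^{\mu\nu}$ with density $\rho:=T^{\mu\nu}\tau_\mu\tau_\nu$, the NC system is
\begin{equation}\label{NC}
\hat R_{\mu\nu}=4\pi G\rho\,\tau_\mu\tau_\nu,\qquad \hn_\mu T^{\mu\nu}=0 .
\end{equation}
For the other two nodes one introduces a reference connection and the difference tensor $D:=\tilde\Gamma-\hat\Gamma$. By \eqref{Gammahat},
\begin{equation}\label{D}
-D^\rho{}_{\mu\nu}=h^{\rho\sigma}\left(\tn_{(\mu}\gamma_{\nu)\sigma}-\tfrac12\tn_\sigma\gamma_{\mu\nu}\right)+B^\rho\tn_{(\mu}\tau_{\nu)}
-\tfrac12\tilde T^\rho{}_{\mu\nu}-h^{\rho\sigma}\tilde T^\kappa{}_{\sigma(\mu}\gamma_{\nu)\kappa}.
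\end{equation}
The reference connection is constrained by
\begin{align}
\text{TENC:}&\quad \tilde R^\alpha{}_{\beta\mu\nu}=0,\quad \tn_\alpha\tau_\mu=0,\quad \tn_\alpha h^{\mu\nu}=0;\label{cT}\\
\text{STENC:}&\quad \tilde R^\alpha{}_{\beta\mu\nu}=0,\quad \tilde T^\alpha{}_{\mu\nu}=0.\label{cQ}
\end{align}
In the first case $D$ is the contortion $\hat K$ of \cite{WRV}, and in the second it is the distorsion $\hat L$. The TENC and STENC systems consist of these constraints and of \eqref{NC} with $\hat\Gamma=\tilde\Gamma-D$ substituted. In our conventions the latter reads
\begin{equation}\label{tele}
\begin{gathered}
\tn_\mu D^\alpha{}_{\alpha\nu}-\tn_\alpha D^\alpha{}_{\mu\nu}+D^\alpha{}_{\alpha\beta}D^\beta{}_{\mu\nu}-D^\alpha{}_{\mu\beta}D^\beta{}_{\alpha\nu}-\tilde T^\beta{}_{\alpha\mu}D^\alpha{}_{\beta\nu}=4\pi G\rho\,\tau_\mu\tau_\nu,\\
\tn_\mu T^{\mu\nu}-D^\mu{}_{\mu\sigma}T^{\sigma\nu}-D^\nu{}_{\mu\sigma}T^{\mu\sigma}=0 .
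\end{gathered}
\end{equation}

There are several earlier variational approaches to the curvature node.
\begin{enumerate}[label=(\roman*)]
\item Goenner \cite{Goenner} gave a principle whose field equations are weaker than those of NC.
\item De Pietri, Lusanna and Pauri \cite{DLP} took the $c^0$ term in an expansion of the $3+1$ Einstein--Hilbert action. Their action is three-dimensionally covariant and has sixteen auxiliary fields.
\item Christian \cite{Christian97} used multiplier fields to obtain a four-dimensionally covariant action for NC coupled to a Schr\"odinger field. This is the closest precedent for \eqref{LR}. His theory includes the additional equation $h^{\beta\sigma}\hat R^\alpha{}_{\sigma\mu\nu}=0$, which is not part of \eqref{NC}, and he stresses that no Lagrangian was available without it \cite{Christian01}.
\item Hansen, Hartong and Obers \cite{HHO19,HHO20} obtained an action for the larger Type II theory, in which $d\tau$ need not vanish. They also showed that the Type I action given by null reduction cannot be coupled to mass when $d\tau=0$; see also \cite[Sec.~5.5]{review}.
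\end{enumerate}
None of these works treats TENC or STENC.

\section{Actions for the Non-Relativistic Trinity}\label{sec:actions}

We first show that \eqref{LR} implies the NC system (Sec.~\ref{sec:curv}) and imposes no further local condition on it (Sec.~\ref{sec:solve}). We then construct the other two actions (Sec.~\ref{sec:tele}) and obtain all three as limits (Sec.~\ref{sec:limit}).

By the \emph{field equations of a gravitational action $S$ with source $T^{\mu\nu}$} we mean the condition
\begin{equation}\label{principle}
\delta S+\frac12\int e\,T^{\mu\nu}\delta\gamma_{\mu\nu}\,d^4x=0
\end{equation}
for all variations of the gravitational fields at fixed $t$. This expresses minimal coupling. The second term is the variation of a covariant matter action which depends on gravity only through $(t,\gamma)$, such as $\frac m2\int\gamma_{\mu\nu}\dot x^\mu\dot x^\nu/\dot t$ for a particle.

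Nothing is lost by holding $t$ fixed. Any variation $\delta t$ is produced by the diffeomorphism generated by $\delta t\,B^\mu$. Hence the $t$ equation of the total action follows from \eqref{principle} and the matter equations.

\subsection{The curvature action}\label{sec:curv}

Let $S_R:=\int\CL_R\,d^4x$. Its variation, computed in Appendix~\ref{app:var}, is
\begin{equation}\label{varS}
\delta S_R=\frac1{8\pi G}\int e\left[2\left(\hat R_{\mu\nu}-\tau_\mu\tau_\nu\Delta\psi\right)\delta\Psi^{\mu\nu}-E^{\alpha\beta}\delta\gamma_{\alpha\beta}\right]d^4x,
\end{equation}
where
\begin{equation}\label{E}
\begin{split}
E^{\alpha\beta}:={}&\Delta\Psi^{\alpha\beta}-2\hn_\mu\hn^{(\alpha}\Psi^{\beta)\mu}+\hn^\alpha\psi\,\hn^\beta\psi\\
&+h^{\alpha\beta}\left(\hn_\mu\hn_\nu\Psi^{\mu\nu}-\Psi^{\mu\nu}\hat R_{\mu\nu}-\tfrac12|\hn\psi|^2\right).
\end{split}
\end{equation}
The field equations are therefore
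\begin{align}
\hat R_{\mu\nu}&=\tau_\mu\tau_\nu\,\Delta\psi,\label{EL1}\\
E^{\alpha\beta}&=4\pi G\,T^{\alpha\beta}.\label{EL2}
\end{align}

Put $V^\mu:=\Psi^{\mu\nu}\tau_\nu$. Since $\tau$ is parallel and annihilates $h$, contraction of \eqref{E} gives
\begin{equation}\label{contr}
\tau_\alpha E^{\alpha\beta}=\hn_\mu\left(\hn^\mu V^\beta-\hn^\beta V^\mu\right),\qquad
\tau_\alpha\tau_\beta E^{\alpha\beta}=\Delta\psi .
\end{equation}
Thus \eqref{EL2} implies $\Delta\psi=4\pi G\rho$, and \eqref{EL1} becomes the first equation of \eqref{NC}.

The second equation of \eqref{NC} follows from a Noether identity.\footnote{Duval and K\"unzle \cite{DK} derived the conservation law from the covariance of the matter coupling. Here the same symmetries are applied to the gravitational action.} For a one-form $\zeta$, put $\xi^\mu:=h^{\mu\nu}\zeta_\nu$. Appendix~\ref{app:var} shows that
\begin{equation}\label{gaugeid}
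2\hn_{(\mu}\zeta_{\nu)}=\pounds_\xi\gamma_{\mu\nu}+2\tau_{(\mu}\partial_{\nu)}(B^\sigma\zeta_\sigma).
\end{equation}
The right-hand side is a diffeomorphism preserving $t$ plus a transformation \eqref{U1}. So $S_R$ is invariant under $\delta\gamma_{\mu\nu}=2\hn_{(\mu}\zeta_{\nu)}$, $\delta\Psi=\pounds_\xi\Psi$. Inserting this variation into \eqref{varS} and integrating by parts, we find that
\begin{equation}\label{noether}
\hn_\alpha E^{\alpha\beta}=0\quad\text{whenever \eqref{EL1} holds.}
\end{equation}
With \eqref{EL2} this gives $\hn_\mu T^{\mu\nu}=0$. The conservation law, which is an independent postulate of NC, thus follows from the gravitational field equations as it does in GR.

The action has one further gauge symmetry. For any vector field $\eta$, the transformation
\begin{equation}\label{eta}
\Psi^{\mu\nu}\mapsto\Psi^{\mu\nu}+2\hn^{(\mu}\eta^{\nu)}-h^{\mu\nu}\hn_\sigma\eta^\sigma
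\end{equation}
leaves $\psi$ unchanged. By the contracted Bianchi identity \eqref{bianchi}, it changes $\CL_R$ by a divergence.

\subsection{Solving for the auxiliary tensor}\label{sec:solve}

We now start from an arbitrary solution $(t,\gamma,T)$ of \eqref{NC} and construct $\Psi$.

Call coordinates $(t,x^i)$ a \emph{rigid chart} if $h=\delta^{ij}\partial_i\otimes\partial_j$ and their range is $I\times U$, with $I$ an open interval and $U\subseteq\RR^3$ open and convex. Every point lies in such a chart. Indeed, by \eqref{NC} the slices of constant $t$ are Ricci flat, hence flat, being three-dimensional. One then takes normal coordinates on each slice, based on a worldline carrying a smooth orthonormal spatial frame. If the slices are complete and simply connected and the worldline meets them all, the chart is global and $U=\RR^3$.

In a rigid chart, $e=1$ and $\hat\Gamma^0{}_{\mu\nu}=\hat\Gamma^k{}_{ij}=\hat\Gamma^\mu{}_{\mu\nu}=0$. On spatial tensors, the operator $\hn^i$ and the divergence therefore take their Cartesian forms. We assume nothing further about the gravitational field $\hat\Gamma^i{}_{00}$ or the Coriolis field $\hat\Gamma^i{}_{0j}$.

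We use two classical results.
\begin{enumerate}[label=(\Alph*)]
\item A non-zero linear differential operator with constant coefficients maps $C^\infty(\Omega)$ onto itself if $\Omega\subseteq\RR^n$ is open and convex (Malgrange; see \cite[Sec.~10.6]{Hormander}). We apply this to the spatial Laplacian on $\Omega=I\times U$, so that the solutions are also smooth in $t$.
\item On $U$, a divergence-free vector field is a curl, and a divergence-free symmetric tensor has the Beltrami form $(\operatorname{inc}s)^{ij}:=\epsilon^{ikl}\epsilon^{jmn}\partial_k\partial_m s_{ln}$ with $s$ symmetric \cite{Gurtin}. Both statements follow from the Poincar\'e lemma, whose integral formula preserves smoothness in $t$.
\end{enumerate}
Write $Z^{\alpha\beta}:=E^{\alpha\beta}-4\pi GT^{\alpha\beta}$. We remove the components of $Z$ in three steps.

\medskip\noindent\emph{Time--time part.} By (A), choose $\psi$ with $\Delta\psi=4\pi G\rho$, and begin with $\Psi^{\mu\nu}=\psi B^\mu B^\nu$. For this $\Psi$, and for every other with the same $\psi$, Eq.~\eqref{EL1} holds and $Z^{00}=0$. By \eqref{noether} and \eqref{NC}, every such $\Psi$ also satisfies
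\begin{equation}\label{divZ}
\hn_\alpha Z^{\alpha\beta}=0 .
\end{equation}

\noindent\emph{Time--space part.} The vector $Z^{\alpha\beta}\tau_\beta$ is now spatial, so \eqref{divZ} gives $\partial_iZ^{0i}=0$. Add $2B^{(\mu}A^{\nu)}$ to $\Psi^{\mu\nu}$, with $A$ spatial. This preserves $\psi$ and adds $A$ to $V$. By \eqref{contr}, it changes $Z^{0i}$ by
\begin{equation}\label{opA}
\Delta A^i-\partial_i\partial_jA^j .
\end{equation}
Write $Z^{0i}=(\curl a)^i$ using (B), solve $\Delta a'=-a$ using (A), and take $A=\curl a'$. Then \eqref{opA} equals $-Z^{0i}$, so the new $Z^{0i}$ vanishes.

\medskip\noindent\emph{Space--space part.} The new tensor $Z$ is spatial, so \eqref{divZ} gives $\partial_iZ^{ij}=0$. Add a spatial symmetric tensor $\Sigma$ to $\Psi$. This preserves $V$, and hence $Z^{0\beta}=0$. Since $\Sigma^{\mu\nu}\hat R_{\mu\nu}=0$, it changes $Z^{ij}$ by
\begin{equation}\label{opS}
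\Delta\Sigma^{ij}-\partial_i\partial_k\Sigma^{jk}-\partial_j\partial_k\Sigma^{ik}+\delta^{ij}\partial_k\partial_l\Sigma^{kl}.
\end{equation}
Write $Z=\operatorname{inc}s$, solve $\Delta s'=-s$ with $s'$ symmetric, and take $\Sigma=\operatorname{inc}s'$. This $\Sigma$ is divergence-free, so \eqref{opS} equals $-Z^{ij}$.

\medskip
The resulting $\Psi$ solves \eqref{EL1} and \eqref{EL2} on the whole chart. No fall-off condition was used. Appendix~\ref{app:unique} shows that, for $U=\RR^3$, boundary conditions fix $\Psi$ up to the gauge transformations \eqref{eta}. In this sense $\Psi$ carries no degrees of freedom of its own.

\subsection{The torsion and non-metricity actions}\label{sec:tele}

Let $\tilde\Gamma$ be an arbitrary connection, with $D$ given by \eqref{D}. Define
\begin{align}
P_\alpha{}^{\mu\nu}&:=\tn_\alpha\Psi^{\mu\nu}-D^\mu{}_{\alpha\beta}\Psi^{\beta\nu}-D^\nu{}_{\alpha\beta}\Psi^{\mu\beta},\\
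\CL_D&:=\frac{e}{4\pi G}\Big[D^\alpha{}_{\mu\nu}P_\alpha{}^{\mu\nu}-D^\alpha{}_{\alpha\nu}P_\mu{}^{\mu\nu}\nonumber\\
&\hspace{2.2cm}+\Psi^{\mu\nu}\left(D^\alpha{}_{\mu\beta}D^\beta{}_{\alpha\nu}-D^\alpha{}_{\alpha\beta}D^\beta{}_{\mu\nu}\right)+\tfrac12h^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi\Big].\label{LD}
\end{align}
This Lagrangian contains no curvature. It is quadratic in $\tilde T$ and in the first derivatives $\tn\tau$, $\tn\gamma$ and $\tn\Psi$. As in the relativistic trinity, we impose the constraints with multiplier densities:
\begin{align}
\CL_T&:=\CL_D+\Lambda_\alpha{}^{\beta\mu\nu}\tilde R^\alpha{}_{\beta\mu\nu}+\Lambda^{\alpha\mu}\tn_\alpha\tau_\mu+\Lambda^\alpha{}_{\mu\nu}\tn_\alpha h^{\mu\nu},\label{LT}\\
\CL_Q&:=\CL_D+\Lambda_\alpha{}^{\beta\mu\nu}\tilde R^\alpha{}_{\beta\mu\nu}+\Lambda_\alpha{}^{\mu\nu}\tilde T^\alpha{}_{\mu\nu}.\label{LQ}
\end{align}
We denote the corresponding actions by $S_T$ and $S_Q$.

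Observe that $P_\alpha{}^{\mu\nu}=\hn_\alpha\Psi^{\mu\nu}$. Apply \eqref{twoconn} to $\hat\Gamma$ and $\tilde\Gamma$, contract with $e\Psi^{\mu\nu}$, and use the Leibniz rule. The result is the off-shell identity
\begin{equation}\label{master}
\CL_R=\CL_D+\frac{e}{4\pi G}\Psi^{\mu\nu}\tilde R^\alpha{}_{\nu\alpha\mu}
+\frac1{4\pi G}\partial_\alpha\left[e\left(\Psi^{\alpha\nu}D^\beta{}_{\beta\nu}-\Psi^{\mu\nu}D^\alpha{}_{\mu\nu}\right)\right].
\end{equation}
When the constraints hold, $\CL_T$ and $\CL_Q$ therefore differ from $\CL_R$ only by this divergence.

We must still check that the multipliers do not alter the dynamics. The invertible change of variables
\[
\Lambda'_\alpha{}^{\beta\mu\nu}:=\Lambda_\alpha{}^{\beta\mu\nu}-\frac{e}{4\pi G}\delta_\alpha^{[\mu}\Psi^{\nu]\beta},
\]
with the other multipliers unchanged, brings either Lagrangian to the form $\CL_R+\Lambda'\cdot C$ up to a divergence. Here $C$ denotes the constraints \eqref{cT} or \eqref{cQ}. If $C=0$ and $(\gamma,\Psi)$ solves the field equations of $S_R$, then setting $\Lambda'=0$ solves those of $S_T$ or $S_Q$.

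Conversely, suppose that the field equations of $S_T$ or $S_Q$ hold. Then $C=0$. It suffices to show that every variation $(\delta\gamma,\delta\Psi)$ can be accompanied by a variation $\delta\tilde\Gamma$ with $\delta C=0$, because \eqref{principle} then reduces to the same condition for $S_R$.

For STENC, take $\delta\tilde\Gamma=0$. For TENC, put $\varepsilon^\mu{}_\nu:=-\frac12h^{\mu\alpha}\delta\gamma_{\alpha\nu}$ and $M_s:=1+s\varepsilon$, and differentiate the family of connections $M_s\circ\tn\circ M_s^{-1}$ at $s=0$. These connections are flat. They preserve $\tau$, since $\tau_\mu\varepsilon^\mu{}_\nu=0$. They also preserve
\[
(M_s)^\mu{}_\alpha(M_s)^\nu{}_\beta h^{\alpha\beta}=h^{\mu\nu}-s\,h^{\mu\alpha}h^{\nu\beta}\delta\gamma_{\alpha\beta}+O(s^2)=h^{\mu\nu}+s\,\delta h^{\mu\nu}+O(s^2).
\]
Hence $\delta C=0$, as required.

\subsection{The non-relativistic limit}\label{sec:limit}

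The Einstein--Hilbert action diverges as $c\to\infty$. We cancel the divergences by subtracting the action of a second metric $f$:
\begin{equation}\label{parent}
\CL_{\rm rel}:=\frac{c^4}{16\pi G}\left[\gog^{\mu\nu}R_{\mu\nu}(g)-\gof^{\mu\nu}R_{\mu\nu}(f)\right],\qquad \gog^{\mu\nu}:=\lambda^{1/2}\sqrt{-g}\,g^{\mu\nu}.
\end{equation}
Matter couples only to $g$. At finite $c$ this is GR for $g$, together with a decoupled vacuum metric $f$. Two Einstein--Hilbert terms of opposite sign also occur, with an interaction between them, in Milgrom's bimetric theory \cite{BIMOND}.

Parametrise the two metrics by
\begin{equation}\label{ansatz}
g_{\mu\nu}=-\lambda^{-1}\tau_\mu\tau_\nu+\gamma_{\mu\nu},\qquad \gof^{\mu\nu}=\gog^{\mu\nu}-4\lambda^2e\,\Psi^{\mu\nu}.
\end{equation}
For fixed $t$ and $\lambda$ this is a change of variables, so no component is discarded. On a compact set both metrics are Lorentzian for small $\lambda$. Using \eqref{gold1}, with $\nabla$ the Levi-Civita connection of $g$, we obtain
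\begin{equation}\label{parent2}
\CL_{\rm rel}\simeq\frac{1}{16\pi G}\left[4e\,\Psi^{\mu\nu}R_{\mu\nu}(g)-\lambda^{-2}\mathcal Q\right].
\end{equation}

Now $R_{\mu\nu}(g)=\hat R_{\mu\nu}+O(\lambda)$. The matrix $\lambda^2e\,\gog_{\mu\sigma}\Psi^{\sigma\nu}$ is $O(\lambda)$, so $\gof_{\mu\nu}$ and $\gog_{\mu\nu}$ have the same leading term. From \eqref{ginv} and $\nabla\gog=0$ we then have
\begin{gather*}
\gof^{\mu\nu}=e\,h^{\mu\nu}+O(\lambda),\qquad
\gof_{\mu\nu}=-\frac{\tau_\mu\tau_\nu}{\lambda e}+O(1),\\
\nabla_\rho\gof^{\mu\nu}=-4\lambda^2e\,\hn_\rho\Psi^{\mu\nu}+O(\lambda^3).
\end{gather*}
The last term of \eqref{gold2} is therefore $O(\lambda^3)$, and the first gives
\[
\mathcal Q=-\tfrac14\left(1-\tfrac12\right)16\,\lambda^2e\,|\hn\psi|^2+O(\lambda^3)=-2\lambda^2e\,|\hn\psi|^2+O(\lambda^3).
\]
Substituting into \eqref{parent2}, we conclude that
\begin{equation}\label{limit}
\CL_{\rm rel}\simeq\CL_R+O(\lambda),
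\end{equation}
with an error that is uniform on compact sets. No field equation has been used.

Replacing the two terms of \eqref{parent} by TEGR or STEGR Lagrangians changes $\CL_{\rm rel}$ by a divergence. By \eqref{master}, Eq.~\eqref{limit} therefore holds for all three nodes. The particle Lagrangian behaves in the same way: it equals $-mc^2\dot t+\frac m2\gamma_{\mu\nu}\dot x^\mu\dot x^\nu/\dot t+O(\lambda)$, and its divergent term is a total derivative.

\subsection{The trinity of actions}\label{sec:theorem}

Sections~\ref{sec:curv}--\ref{sec:limit} and Appendix~\ref{app:unique} prove the following.

\begin{theorem}
Associate the Lagrangians \eqref{LR}, \eqref{LT} and \eqref{LQ} with NC, TENC and STENC respectively. They are generally covariant and invariant under \eqref{U1}, and they have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every reference connection satisfying \eqref{cT}, $\CL_T\simeq\CL_R$. For every reference connection satisfying \eqref{cQ}, $\CL_Q\simeq\CL_R$.
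\item The field equations of each action, with any symmetric source $T^{\mu\nu}$, imply the whole of the associated system, including the conservation law.
\item On any rigid chart, every solution of the associated system extends to a solution of those field equations. In particular, this holds near every point, and globally on $I\times\RR^3$.
\item On a rigid chart $I\times\RR^3$, let $\Psi$ and $\Psi'$ extend the same solution. If $\psi-\psi'$ and $\partial^{[i}(V-V')^{j]}$ tend to zero at infinity on each slice, then $\Psi$ and $\Psi'$ differ by a gauge transformation \eqref{eta}.
\item Up to total divergences, each Lagrangian with its constraints imposed is the $c\to\infty$ limit, under \eqref{ansatz}, of the difference of two copies of its relativistic counterpart.
\end{enumerate}
\end{theorem}

\begin{remark}
For $S_R$ one may instead leave $\tau$ arbitrary, keep the definition \eqref{Gammahat}, and add a term $\int Y\wedge d\tau$ with a two-form multiplier $Y$. Besides $d\tau=0$, the only new equation is the $\tau$ equation. It has the form $dY=J$, with $J$ independent of $Y$. Its integrability condition $dJ=0$ is the $t$ equation, which already holds. So $Y$ exists on every rigid chart, and absolute time can be obtained as a field equation too.
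\end{remark}

\subsection{Recovering the classical Newtonian action}\label{sec:newton}

Take $\gamma=\delta_{ij}dx^idx^j-2\phi\,dt^2$ and $\tilde\Gamma=0$, which satisfies both \eqref{cT} and \eqref{cQ}. The only non-zero components of $D$ are $D^i{}_{00}=-\partial_i\phi$, and \eqref{LD} becomes
\begin{equation}
\CL_D=\frac1{8\pi G}\left(\partial_i\psi\,\partial_i\psi-2\,\partial_i\psi\,\partial_i\phi\right).
\end{equation}
This is the Newtonian case of Milgrom's two-potential Lagrangian \cite{QUMOND}, of which \eqref{LR} is thus a generally covariant extension. The $\psi$ equation is solved by $\psi=\phi$. Substituting this solution and adding the matter coupling gives the familiar Lagrangian $-\partial_i\phi\,\partial_i\phi/8\pi G-\rho\phi$.

\section{Discussion}\label{sec:discussion}

We now consider (i) why auxiliary fields are needed, (ii) what happens on closed spatial slices, (iii) gravitational stress, and (iv) the freedom in the reference connection.

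\subsection{The need for auxiliary fields}

In GR the geometry determines all of $T^{\mu\nu}$. In NC it determines only $\rho$. The equation obtained by varying $\gamma$ must nevertheless account for all of $T^{\mu\nu}$, so other fields have to carry the remaining components. This gives a quantitative bound.

\begin{proposition}\label{prop:nogo}
Let a gravitational Lagrangian be a smooth function of $t$, $\gamma$, $N$ further real component fields $\varphi$, and finitely many of their derivatives. It may depend in the same way on a reference connection constrained by \eqref{cT} or \eqref{cQ}. Suppose that, near every point, every solution of the corresponding node satisfies \eqref{principle} for some $\varphi$. Then $N\geq5$.
\end{proposition}

\begin{proof}
Fix a solution $(t,\gamma,\tilde\Gamma,T)$ of the form used in Sec.~\ref{sec:newton}, with $\rho>0$ near the origin. Vary $\gamma$, together with $\tilde\Gamma$ as in Sec.~\ref{sec:tele}. On the fixed geometry, \eqref{principle} gives an equation $F^{\mu\nu}[\varphi]=T^{\mu\nu}$, where $F$ is a smooth differential operator of some finite order $r$.

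Let $\Theta^{\mu\nu}$ be symmetric, with $\Theta^{00}=0$ and $\partial_\mu\Theta^{\mu\nu}=0$. Only the components $\hat\Gamma^i{}_{00}$ are non-zero, so $\hn_\mu\Theta^{\mu\nu}=0$. Hence $T+\Theta$ solves \eqref{NC} with the same geometry. The polynomial tensors $\Theta$ of this kind with degree at most $n$ form a vector space of dimension at least
\[
9\binom{n+4}{4}-4\binom{n+3}{4}\geq5\binom{n+4}{4},
\]
and they are distinguished by their $n$-jets at the origin.

The $n$-jet of $F[\varphi]$ at the origin is a smooth function of the $(n+r)$-jet of $\varphi$, which has $N\binom{n+r+4}{4}$ entries. By hypothesis, the image of this function contains an affine space of dimension $5\binom{n+4}{4}$. Compose the function with a projection onto that space. A smooth map cannot be onto a space of higher dimension than its domain, so
\[
N\binom{n+r+4}{4}\geq5\binom{n+4}{4}.
\]
Letting $n\to\infty$ gives $N\geq5$.
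\end{proof}

No symmetry of the Lagrangian was assumed. The case $N=0$ is a precise form of the statement that the Type I fields alone admit no action, and it shows that adding a flat reference connection does not help. A single auxiliary scalar or vector is also excluded. For comparison, $\Psi$ has ten components and four gauge parameters, and its component $\psi$ is tied to $\rho$, which leaves five.

\subsection{Closed spatial slices}

Part (iii) of the theorem does not hold globally when the slices are closed, since $\Delta\psi=4\pi G\rho$ then forces the total mass to vanish. This obstruction is shared by a large class of Lagrangians.

\begin{proposition}
Suppose that a gravitational Lagrangian density is strictly invariant under \eqref{U1}, with all other fields held fixed. If the slices are closed, every solution of \eqref{principle} has zero total mass.
\end{proposition}

\begin{proof}
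Take $\delta\gamma_{\mu\nu}=2w(t)\tau_\mu\tau_\nu$, with $w$ of compact support. This variation has compact support and is of the form \eqref{U1} with $\chi'(t)=w$, so the Lagrangian is unchanged. Equation \eqref{principle} becomes $\int w\rho\,e\,d^4x=0$ for all $w$.
\end{proof}

For the closed cosmologies considered in \cite{WRV}, the theorem applies on the universal cover, which has a global rigid chart. The tensor $\Psi$ exists there but is not periodic, just like the potential $\frac{2\pi}{3}G\rho|x|^2$ of a homogeneous Newtonian universe.

\subsection{Gravitational stress}

Wolf \emph{et al.}\ set aside gravitational conservation laws, partly for lack of an action. Equation \eqref{EL2} supplies one, by the method of Landau and Lifshitz \cite{LL}. For a flat torsion-free $\tn$, define
\begin{align}
H^{\alpha\mu\beta\nu}&:=e^2\left(h^{\mu\nu}\Psi^{\alpha\beta}+h^{\alpha\beta}\Psi^{\mu\nu}-h^{\alpha\nu}\Psi^{\mu\beta}-h^{\mu\beta}\Psi^{\alpha\nu}\right),\\
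T_{\rm g}^{\alpha\beta}&:=\frac1{4\pi G}\left(e^{-2}\tn_\mu\tn_\nu H^{\alpha\mu\beta\nu}-E^{\alpha\beta}\right).
\end{align}
The density $H$ is antisymmetric in $\alpha\mu$, and the derivatives $\tn$ commute. On solutions we therefore have
\begin{equation}
\tn_\alpha\left[e^2\left(T^{\alpha\beta}+T_{\rm g}^{\alpha\beta}\right)\right]=0 .
\end{equation}
The symmetric tensor $T_{\rm g}$ depends on the reference connection, as it does in STEGR, and in general on the choice of $\Psi$.

In the setting of Sec.~\ref{sec:newton}, with $\psi=\phi$, we have $\Psi^{\mu\nu}\hat R_{\mu\nu}=\phi\Delta\phi$ and
\begin{align*}
\hn_\mu\hn^i\Psi^{j\mu}&=\partial_i\partial_\mu\Psi^{j\mu}+\partial_i\phi\,\partial_j\phi,\\
\hn_\mu\hn_\nu\Psi^{\mu\nu}&=\partial_\mu\partial_\nu\Psi^{\mu\nu}+\partial_k\phi\,\partial_k\phi+\phi\Delta\phi .
\end{align*}
Substitution into \eqref{E} and \eqref{contr} gives $T_{\rm g}^{0\beta}=0$ and
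\begin{equation}
T_{\rm g}^{ij}=\frac1{4\pi G}\left(\partial_i\phi\,\partial_j\phi-\tfrac12\delta^{ij}\partial_k\phi\,\partial_k\phi\right).
\end{equation}
This is the classical stress tensor of the Newtonian gravitational field.

\subsection{The choice of reference connection}

Two conjectures about the reference connection are left open in \cite{WRV}.

The first is that a flat relativistic reference connection $\bar\Gamma$ cannot contain negative powers of $\lambda$. This is false. Take the metric $-\lambda^{-1}dt^2+dx^2+dy^2+dz^2$ and the two connections whose only non-zero components are
\[
\bar\Gamma^x{}_{tt}=\lambda^{-1}\qquad\text{and}\qquad\bar\Gamma^x{}_{ty}=-\bar\Gamma^y{}_{tx}=\lambda^{-1}
\]
respectively. Each connection form is $dt$ times a constant matrix, so each is flat. The first is torsion-free and the second is metric. Such poles do not affect \eqref{limit}, since $\bar\Gamma$ enters the relativistic Lagrangians only through a divergence.

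The second is that $\tn$ can be chosen so that the inertial observers are unaccelerated. This is true locally, and indeed for any vector field $W$ with $\tau(W)=1$. For TENC, complete $W$ to a frame with three orthonormal spatial vectors, and declare this frame parallel. The resulting connection satisfies \eqref{cT}. For STENC, take coordinates in which $W=\partial_t$, and set $\tilde\Gamma=0$ in them. In both cases $\tn W=0$. The gravitational field $-W^\mu\hn_\mu W^\alpha$ seen by $W$ is then $W^\mu W^\nu D^\alpha{}_{\mu\nu}$, that is, pure contortion or pure distorsion.

\section{Conclusion}\label{sec:conclusion}

We have raised the non-relativistic geometric trinity from an equivalence of field equations to an equivalence of actions. The construction keeps absolute time, Bargmann gauge symmetry and minimal coupling, and it reproduces exactly the local solutions of NC, TENC and STENC. It uses one auxiliary tensor, and Proposition~\ref{prop:nogo} shows that some such field is unavoidable. Several questions remain.
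\begin{enumerate}[label=(\roman*)]
\item We have not treated Type II geometry. It would be useful to know how our actions are related to the coefficients in the $1/c^2$ expansion of a single TEGR or STEGR action.
\item A global principle on closed slices must evade the Gauss law, for instance through a Lagrangian which is invariant under \eqref{U1} only up to a divergence.
\item Modified theories can now be defined directly at the non-relativistic level, by taking non-linear functions of the scalars $\CL_R/e$ and $\CL_D/e$. Their relation to the limits of $f(R)$, $f(T)$ and $f(Q)$ gravity is open.
\end{enumerate}

\appendix

\section{Variational identities}\label{app:var}

Put $k_{\mu\nu}:=\delta\gamma_{\mu\nu}$. At fixed $t$ this is also $\delta g_{\mu\nu}$. The quantities \eqref{ginv} and the Levi-Civita connection of $g$ depend smoothly on $\lambda$ and on the fields, up to and including $\lambda=0$. We may therefore set $\lambda=0$ in the usual relativistic formulae. This gives
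\begin{gather}
\delta h^{\mu\nu}=-h^{\mu\alpha}h^{\nu\beta}k_{\alpha\beta},\qquad \delta e=\tfrac12e\,h^{\alpha\beta}k_{\alpha\beta},\label{varh}\\
\delta\hat\Gamma^\rho{}_{\mu\nu}=h^{\rho\sigma}\left(\hn_{(\mu}k_{\nu)\sigma}-\tfrac12\hn_\sigma k_{\mu\nu}\right),\label{varG}\\
2\hn^\mu\hat R_{\mu\nu}=\hn_\nu\left(h^{\alpha\beta}\hat R_{\alpha\beta}\right).\label{bianchi}
\end{gather}
The variations \eqref{varh} and \eqref{varG} vanish for $k_{\mu\nu}=2\tau_{(\mu}\partial_{\nu)}\chi$, which proves the invariance under \eqref{U1}.

To prove \eqref{gaugeid}, put $X^\mu:=g^{\mu\nu}\zeta_\nu$. Then
\[
2\nabla_{(\mu}\zeta_{\nu)}=\pounds_Xg_{\mu\nu}=\pounds_X\gamma_{\mu\nu}-2\lambda^{-1}\tau_{(\mu}\partial_{\nu)}(\tau_\sigma X^\sigma).
\]
By \eqref{ginv}, $X\to\xi$ and $\lambda^{-1}\tau_\sigma X^\sigma\to-B^\sigma\zeta_\sigma$ as $\lambda\to0$, which gives \eqref{gaugeid}.

To prove \eqref{varS}, insert \eqref{varG} into $\delta\hat R_{\mu\nu}=\hn_\rho\delta\hat\Gamma^\rho{}_{\mu\nu}-\hn_\mu\delta\hat\Gamma^\rho{}_{\rho\nu}$ and integrate by parts twice:
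\begin{align*}
2e\,\Psi^{\mu\nu}\delta\hat R_{\mu\nu}
&=e\,\Psi^{\mu\nu}\left(2\hn^\sigma\hn_\mu k_{\nu\sigma}-\Delta k_{\mu\nu}-h^{\alpha\beta}\hn_\mu\hn_\nu k_{\alpha\beta}\right)\\
&\simeq e\,k_{\alpha\beta}\left(2\hn_\mu\hn^\alpha\Psi^{\beta\mu}-\Delta\Psi^{\alpha\beta}-h^{\alpha\beta}\hn_\mu\hn_\nu\Psi^{\mu\nu}\right).
\end{align*}
By \eqref{varh}, the variations of $e$ and $h$ contribute to $8\pi G\,\delta\CL_R$ the further terms
\[
e\,k_{\alpha\beta}\left[h^{\alpha\beta}\left(\Psi^{\mu\nu}\hat R_{\mu\nu}+\tfrac12|\hn\psi|^2\right)-\hn^\alpha\psi\,\hn^\beta\psi\right].
\]
The sum of these two contributions is $-e\,E^{\alpha\beta}k_{\alpha\beta}$. Finally, varying $\Psi$ gives
\[
2e\left(\hat R_{\mu\nu}\delta\Psi^{\mu\nu}+\hn^\mu\psi\,\partial_\mu\delta\psi\right)\simeq2e\left(\hat R_{\mu\nu}-\tau_\mu\tau_\nu\Delta\psi\right)\delta\Psi^{\mu\nu}.
\]

\section{Freedom in the auxiliary tensor}\label{app:unique}

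We prove part (iv) of the theorem. By \eqref{contr}, $\psi-\psi'$ is harmonic on each slice. It tends to zero at infinity, so it vanishes. The vector $A:=V-V'$ is therefore spatial, and \eqref{opA} gives $\curl\curl A=0$. Thus $\curl A$ is both curl-free and divergence-free, and hence harmonic. It also tends to zero, so $\curl A=0$ and $A^i=\partial_i\omega$ for a smooth function $\omega$.

The transformation \eqref{eta} with $\eta=\omega B$ maps solutions to solutions and adds $\hn^\mu\omega$ to $V^\mu$. After applying it to $\Psi'$, we may assume that $\Sigma:=\Psi-\Psi'$ is spatial. The expression \eqref{opS} then vanishes.

Put $\beta_{ij}:=\Sigma^{ij}-\delta_{ij}\Sigma^{kk}$, so that $\Sigma^{ij}=\beta_{ij}-\frac12\delta_{ij}\beta_{kk}$. The expression \eqref{opS} is $-2$ times the linearised Einstein tensor of the three-metric $\delta_{ij}+\beta_{ij}$. In three dimensions, its vanishing implies that of the linearised Riemann tensor. By Saint-Venant's compatibility theorem \cite{Gurtin}, it follows that $\beta_{ij}=2\partial_{(i}\eta_{j)}$ on $\RR^3$. The vector $\eta$ is given by a line integral, so it is smooth in $t$. Hence
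\[
\Sigma^{ij}=2\partial_{(i}\eta_{j)}-\delta_{ij}\partial_k\eta_k ,
\]
which is the transformation \eqref{eta} for a spatial vector $\eta$. This completes the proof.

\end{document}
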